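\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\al}{\alpha}
\newcommand{\vs}{\varepsilon}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{pp}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem*{TA}{Theorem A}
\newtheorem*{TB}{Theorem B}
\newtheorem*{TC}{Theorem C}
\theoremstyle{definition}
\newtheorem{den}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{exa}{Example}[section]
\numberwithin{equation}{section}

\begin{document}

\title{A Kolmogorov--Szeg\H{o} formula for a finite past and the decay of the prediction error for arbitrary deterministic stationary sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}
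\maketitle

\begin{abstract}
\noindent
For a deterministic stationary sequence, the error $\si_n^2$ of linear prediction from $n$ past values tends to zero. Its rate of decay has been studied since Rosenblatt's paper of 1957, under special assumptions on the spectrum. We describe the rate for an arbitrary spectral measure $\mu$. We define a regularized geometric mean $G_n(\mu)$ and prove that $G_{48n}^2/(16G_n)\le\si_n^2\le G_n$ for every $n$. In particular, Rosenblatt's hyperbolic law $\si_n^2\asymp n^{-a}$ holds if and only if $G_n\asymp n^{-a}$. We deduce a geometric formula for the order of $\ln\si_n$, which applies to all measures and to all rates up to the exponential one. For mildly regular densities we also find the exact asymptotics of $\si_n^2$, with Szeg\H{o}'s logarithmic condition replaced by a double logarithmic one. The examples include discrete spectra, Riesz products, densities vanishing on a Cantor set, and densities with several exponential zeros.
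\end{abstract}

\section{Introduction}

\subsection{The prediction problem}

Consider a centered stationary sequence $X(t)$, $t\in\mathbb Z$, with finite variance, and let $\mu$ be its spectral measure on the unit circle $\T$. The best linear forecast of $X(0)$ from $X(-1),\dots,X(-n)$ has mean squared error
\[
\si_n^2(\mu)=\min\Big\{\int|q|^2d\mu:\ q\text{ is a monic polynomial of degree }n\Big\}.
\]
We always assume that $\mu$ has infinite support, so that $\si_n(\mu)>0$. Let $m$ be the normalized Lebesgue measure on $\T$, and let $f$ be the density with respect to $m$ of the absolutely continuous part of $\mu$. By the \emph{Kolmogorov--Szeg\H{o} theorem} (see \cite{GS,Si}), the errors decrease to the geometric mean of $f$:
\begin{equation}\label{KS}
\lim_{n\to\infty}\si_n^2(\mu)=G(f):=\exp\int\ln f\,dm .
\end{equation}
The sequence is \emph{deterministic} if $G(f)=0$. In that case \eqref{KS} says nothing about the accuracy attainable with $n$ observations, and the problem is \emph{to read off from $\mu$ the rate at which $\si_n(\mu)$ tends to zero}. This problem is the subject of Rosenblatt \cite{Ros} and of Babayan, Ginovyan and Taqqu \cite{BGT}. It is stated for general measures as Question 1 in Borichev, Kononova and Sodin \cite{BKS1}. A survey is given in \cite{BG2}.

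\paragraph{Some notation.}
We identify $\la\in[-\pi,\pi)$ with $z=e^{i\la}\in\T$. Put
\[
L_n(\mu):=\ln\frac1{\si_n^2(\mu)},\qquad D_n(\mu):=\prod_{j=0}^{n-1}\si_j^2(\mu).
\]
Thus $D_n$ is the Toeplitz determinant of the covariances of $n$ consecutive observations. If $d\mu=f\,dm$, we write $\si_n(f)$ and $L_n(f)$. The length of an interval or arc $I$ is $|I|$, the transfinite diameter (logarithmic capacity) of a compact set $E$ is $\tau(E)$, and $x_+=\max(x,0)$. The relation $a_n\sim b_n$ means that $a_n/b_n\to1$, and $a_n\asymp b_n$ means that $c\le a_n/b_n\le C$ for large $n$. Here and below $c$ and $C$ are positive constants, not necessarily the same at each occurrence.

\subsection{Known results about the rate of decay}

Rosenblatt treated two model cases.

\begin{TA}[Rosenblatt \cite{Ros}]
{\rm(a)} If $f$ is positive and continuous on an arc of length $2\al<2\pi$ and is zero off this arc, then $\si_n(f)^{1/n}\to\sin(\al/2)$.

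{\rm(b)} For the Pollaczek weight $f_a$, $a>0$, which is comparable to $\exp(-\pi a|\cot\la|)$, one has $\si_n^2(f_a)\sim c(a)n^{-a}$ with an explicit $c(a)>0$.
\end{TA}

Both parts were extended in \cite[Theorem 3.1 and Lemma 4.4]{BGT}.

\begin{TB}[Babayan, Ginovyan and Taqqu]
{\rm(a)} If $\{f>0\}$ is a finite union of arcs with closure $E$, then $\si_n(f)^{1/n}\to\tau(E)$.

{\rm(b)} Suppose that $\si_{n+1}(f)/\si_n(f)\to1$. If $h$ is Riemann integrable and lies between two positive constants, then $\si_n^2(fh)\sim G(h)\si_n^2(f)$.
\end{TB}

By Rakhmanov's theorem \cite{Ra1}, the assumption on $f$ in (b) holds whenever $f>0$ a.e. Ratio theorems of this kind go back to M\'at\'e, Nevai and Totik \cite{MNT} and Rakhmanov \cite{Ra2}, and factors $h$ with power singularities are treated in \cite{BGT,BG1}. They transfer a known rate from one density to another. New rates were obtained in \cite{BKS1}.

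\begin{TC}[Borichev, Kononova and Sodin]
Let $f=e^{-H}$, where $H\ge0$ and $\int H\,dm=\infty$, and let $A_n$ solve the equation $n\,m\{H>A\}=A$. Then $L_n(f)\le C\int\min(H,A_n)\,dm$ for large $n$.
\end{TC}

The same paper proves the reverse inequality under regularity assumptions on $H$. Gubkin \cite{Gu} has recently carried these estimates over to the real line. The companion paper \cite{BKS2} characterizes super-exponential decay in terms of capacity and gives bounds for discrete measures and Riesz products. Conditions for subexponential decay can be found in Stahl and Totik \cite[Chapter 4]{ST}. For smooth weights with a convex exponent on an interval, exact asymptotics are given by Levin and Lubinsky \cite{LL}; see also Totik \cite{To}, and Rakhmanov \cite[Section 7.1]{Ra3} on smooth weights with finitely many exponential zeros. To our knowledge, no two-sided estimate valid for all spectral measures has been available in the subexponential range.

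Our main result is such an estimate. Define
\begin{equation}\label{Gn}
G_n(\mu):=\inf_v\ \exp\Big\{\frac1n\Big(\sum_{k\ge1}k|\hat v_k|^2+\frac32\int_{-\pi}^{\pi}|v'|\,d\la\Big)-\int v\,dm\Big\}\int e^v d\mu ,
\end{equation}
where $v$ runs over the real Lipschitz functions on $\T$ and $\hat v_k$ are the Fourier coefficients. We prove (Theorem \ref{T2}) that for every $\mu$ and every $n\ge1$,
\[
\frac{G_{48n}(\mu)^2}{16\,G_n(\mu)}\le\si_n^2(\mu)\le G_n(\mu).
\]

We then evaluate \eqref{Gn} geometrically, again for every $\mu$ (Theorem \ref{T3}). Up to absolute constants and a constant rescaling of $n$, the quantity $\min(L_n,n)$ is the largest value of $n\sum|I|^2$ over disjoint intervals $I$ on which $\mu$ is ``void''. Roughly speaking, this means that the mean density of $\mu$ on $I$ is at most $e^{-n|I|}$ once a small exceptional set has been removed.

These two results do not identify constant factors. For a class of densities that contains all continuous piecewise monotone ones, and allows fractal zero sets, we obtain $\si_n^2(f)$ up to a factor $1+o(1)$ whenever $\ln(1+\ln(1/f))$ is integrable (Theorem \ref{T4}). As a consequence, Theorem B(b) extends to products of two deterministic densities (Theorem \ref{T5}).

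Section \ref{S2} collects the classical formulas that we use. Section \ref{S3} contains the variational formula, Section \ref{S4} the geometric one, and Section \ref{S5} the exact asymptotics. Each of the last three sections ends with examples.

\section{Formulas for the prediction error}\label{S2}

Let $V(v)$ denote the total variation of a real function $v$ over $\T$. For Lipschitz $v$ put
\begin{equation}\label{Q}
Q(v):=\sum_{k\ge1}k|\hat v_k|^2=\frac12\iint\frac{|v(z)-v(\zeta)|^2}{|z-\zeta|^2}\,dm(z)\,dm(\zeta).
\end{equation}
By Dirichlet's principle, $4\pi Q(v)$ is the least Dirichlet integral of an extension of $v$ to the unit disc. The double integral shows that $Q(v_+)\le Q(v)$, and that $Q(u+v)\le Q(u)+Q(v)$ if $u,v\ge0$ and $uv=0$.

Let $\D$ be the operator on distributions that multiplies $\hat v_k$ by $|k|$. Wherever $v$ is smooth,
\begin{equation}\label{D}
\D v(z)=2\,\mathrm{p.v.}\!\int\frac{v(z)-v(\zeta)}{|z-\zeta|^2}\,dm(\zeta).
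\end{equation}
For Lipschitz $u$ and $v$ we have
\begin{equation}\label{polar}
Q(v)=\frac12\int v\,\D v\,dm,\qquad Q(v+u)=Q(v)+\int u\,\D v\,dm+Q(u).
\end{equation}
We write $\tilde s$ for the conjugate function of $s$, and $P_a(z)=(1-|a|^2)/|z-a|^2$ for the Poisson kernel. With a system $w=(w_1,\dots,w_{n-1})$ of points of the open unit disc we associate two functions on $\T$:
\[
U_w:=\sum_{k=1}^{n-1}\ln|z-w_k|^2,\qquad \rho_w:=1+\sum_{k=1}^{n-1}P_{w_k}.
\]

\begin{pp}\label{P1}
{\rm(a)} We have $\int U_w\,dm=0$, $\ \D U_w=n-\rho_w$, and $Q(U_w)=-\sum_{k,l}\ln|1-w_k\bar w_l|$.

{\rm(b)} If $T>0$ is a trigonometric polynomial of degree at most $n$, then $\D\ln T\le n$.

{\rm(c)} If $s$ is real, $|s|\le1$ and $|a|<\pi/2$, then $\int e^{a\tilde s}dm\le1/\cos a$.
\end{pp}

\begin{proof}
Part (a) follows from the expansion $\ln|z-w_k|^2=-2\,\mathrm{Re}\sum_{j\ge1}\bar w_k^jz^j/j$ on $\T$. Part (b) follows from (a) and the Fej\'er--Riesz factorization. Part (c) is Zygmund's inequality \cite[Chapter VII]{Zy}. The analytic function with boundary values $e^{-ia(s+i\tilde s)}$ has positive real part, which is at most $1$ at the origin and at least $e^{a\tilde s}\cos a$ on $\T$.
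\end{proof}

Let $\varphi_j=\si_j^{-1}z^j+\cdots$ be the orthonormal polynomials of $\mu$. Their zeros lie in the open unit disc.

\begin{pp}\label{P2}
{\rm(a)} We have $L_n(\mu)=\int\ln|\varphi_n|^2dm$. Moreover, $\si_n^2(\mu)G(T)\le\int T\,d\mu$ for every trigonometric polynomial $T>0$ of degree at most $n$.

{\rm(b)} If $w$ is the system of zeros of $\varphi_{n-1}$, then $\sum_{j<n}|\varphi_j|^2=\rho_w|\varphi_{n-1}|^2$ on $\T$.

{\rm(c)} The function $v_0=\ln|\varphi_{n-1}|^2$ satisfies $\ln D_n(\mu)=Q(v_0)-n\int v_0\,dm$.

{\rm(d)} There are distinct points $z_1,\dots,z_n\in\T$ and weights $b_j>0$ such that $\int z^kd\mu=\sum_jb_jz_j^k$ for $|k|<n$. Consequently,
\begin{equation}\label{vdm}
D_n(\mu)=\prod_jb_j\prod_{j<k}|z_j-z_k|^2 .
\end{equation}
\end{pp}

All of this is classical; see \cite{GS,Si}. Part (a) follows from Proposition \ref{P1}(a) and the Fej\'er--Riesz factorization, and (b) is the Christoffel--Darboux formula on the diagonal. For (c), recall that the Bernstein--Szeg\H{o} density $e^{-v_0}$ has prediction errors $\si^2_{\min(j,n-1)}(\mu)$, $j\ge0$. Hence $D_N(e^{-v_0})\exp(N\int v_0\,dm)$ is constant for $N\ge n$, and by the strong Szeg\H{o} theorem its limit is $e^{Q(v_0)}$. Part (d) is the Szeg\H{o} quadrature formula \cite{JNT}, combined with Vandermonde's determinant.

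\section{A Kolmogorov--Szeg\H{o} formula for a finite past}\label{S3}

\subsection{The regularized geometric mean}

\begin{den}
For $n\ge1$ and $\gamma\ge0$ let
\[
G_n(\mu;\gamma):=\inf_v\ \exp\Big\{\frac{Q(v)+\gamma V(v)}n-\int v\,dm\Big\}\int e^vd\mu,
\]
where $v$ runs over the real Lipschitz functions on $\T$. We call $G_n(\mu)=G_n(\mu;3/2)$ the \emph{regularized geometric mean} of $\mu$.
\end{den}

The logarithm of the expression being minimized is convex in $v$, and $G_n(\mu)$ does not increase with $n$. Without the terms $Q$ and $V$ the infimum equals $G(f)$. This is the variational principle for relative entropy, which underlies one of the proofs of \eqref{KS}; see \cite[Section 2.3]{Si}. Thus $G_n(\mu)\downarrow G(f)$.

\subsection{The main results}

\begin{thm}\label{T1}
For every spectral measure $\mu$ and every $n\ge1$,
\begin{equation}\label{main1}
\max\Big\{G_n(\mu;0),\ \tfrac14\,G_n\big(\mu;\tfrac1{16}\big)\Big\}\le D_n(\mu)^{1/n}\le G_n\big(\mu;\tfrac32\big).
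\end{equation}
In particular,
\begin{equation}\label{main2}
\tfrac14\,G_{24n}(\mu)\le D_n(\mu)^{1/n}\le G_n(\mu).
\end{equation}
\end{thm}

\begin{thm}\label{T2}
For every spectral measure $\mu$ and every $n\ge1$,
\begin{equation}\label{main3}
\frac{G_{48n}(\mu)^2}{16\,G_n(\mu)}\le\si_n^2(\mu)\le G_n(\mu).
\end{equation}
If $\mu(\T)\le1$, then for every integer $k\ge2$ we also have
\begin{equation}\label{main4}
\si_n^2(\mu)\ge\big(\tfrac14\,G_{24kn}(\mu)\big)^{k/(k-1)} .
\end{equation}
\end{thm}

The next corollary characterizes the spectra for which Rosenblatt's hyperbolic law holds.

\begin{cor}\label{C1}
{\rm(a)} Let $r_n>0$ be non-increasing, with $r_{2n}\ge cr_n$; for instance, $r_n=n^{-a}$. Then $\si_n^2(\mu)\asymp r_n$ if and only if $G_n(\mu)\asymp r_n$.

{\rm(b)} For $a\ge0$, we have $\si_n^2(\mu)=n^{-a+o(1)}$ if and only if $G_n(\mu)=n^{-a+o(1)}$.
\end{cor}

\begin{rem}
Both $Q$ and $V$ are needed in the upper bound. Without $Q$, the infimum vanishes for large $n$ whenever $\mu$ vanishes on an arc. Without $V$, it vanishes for every discrete measure, as the test functions of Example \ref{E1} show. Note also that $Q$ has the same coefficient on the two sides of \eqref{main1}.
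\end{rem}

\subsection{Auxiliary lemmas}

The first two lemmas give the upper bound in \eqref{main1}. In both we write $z_j=e^{i\theta_j}$, where $\theta_1<\dots<\theta_n<\theta_{n+1}=\theta_1+2\pi$. The first lemma rests on a separation property of Chebyshev--Markov--Stieltjes type, which we derive by the Sturm--Hurwitz count of sign changes.

\begin{lem}\label{L1}
Let $z_j$ and $b_j$ be as in Proposition \ref{P2}(d). Then for every real Lipschitz $v$,
\[
\sum_{j=1}^n\ln(nb_j)+\sum_{j=1}^nv(z_j)\le n\ln\int e^vd\mu+V(v).
\]
\end{lem}

\begin{proof}
Let $\Psi$ be the $2\pi$-periodic function of bounded variation with $d\Psi=\mu-\sum b_j\delta_{\theta_j}$ and $\int\Psi\,dm=0$. It is orthogonal to all trigonometric polynomials of degree less than $n$. It does not vanish a.e., because $\mu$ has infinite support. Since $\Psi$ is non-decreasing on $(\theta_j,\theta_{j+1})$, there is $s_j\in[\theta_j,\theta_{j+1}]$ such that $\Psi\le0$ on $(\theta_j,s_j)$ and $\Psi\ge0$ on $(s_j,\theta_{j+1})$.

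We claim that none of these $2n$ arcs is empty. Otherwise, delete the empty arcs and merge neighbors that carry the same sign. This leaves $2r\le2n-2$ points $x_1,\dots,x_{2r}$ at which the sign changes, where $r=0$ is allowed. The product $\prod_l\sin((\la-x_l)/2)$ is a trigonometric polynomial of degree $r<n$, and its product with $\Psi$ has constant sign. Orthogonality then forces $\Psi=0$ a.e., a contradiction.

Hence $\theta_j<s_j<\theta_{j+1}$ and $\Psi(s_j-)\le0\le\Psi(s_j+)$. With $s_0=s_n-2\pi$, define the positive measures
\[
\mu_j:=\mu|_{(s_{j-1},s_j)}+\Psi(s_{j-1}+)\,\delta_{s_{j-1}}-\Psi(s_j-)\,\delta_{s_j}.
\]
They add up to $\mu$. Since $\mu((s_{j-1},s_j))-b_j=\Psi(s_j-)-\Psi(s_{j-1}+)$, the mass of $\mu_j$ is $b_j$. If $V_j$ denotes the variation of $v$ on $[s_{j-1},s_j]$, it follows that
\[
\int e^vd\mu\ge\sum_jb_je^{v(z_j)-V_j}.
\]
Now apply the inequality between the arithmetic and geometric means, and use $\sum V_j=V(v)$.
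\end{proof}

The second lemma replaces $n$ point charges by a smooth distribution whose energy is known exactly.

\begin{lem}\label{L2}
For any distinct $z_1,\dots,z_n\in\T$ and any real Lipschitz $v$,
\[
\ln\Big(n^{-n}\prod_{j<k}|z_j-z_k|^2\Big)\le Q(v)+\frac12V(v)+\sum_{j=1}^nv(z_j)-n\int v\,dm .
\]
\end{lem}

\begin{proof}
Let $p(z)=\prod(z-z_j)$ and $p'(z)=n\prod_{k<n}(z-w_k)$. The zeros of $p$ are simple, so the Gauss--Lucas theorem gives $|w_k|<1$. The polynomial $p^*(z)=z^n\overline{p(1/\bar z)}$ satisfies $p=p(0)p^*$. Comparing coefficients gives $np^*-z(p^*)'=z^{n-1}\overline{p'(1/\bar z)}$. Together these yield the classical identity for self-inversive polynomials,
\begin{equation}\label{cohn}
p(z)=z\prod_{k}(z-w_k)+p(0)\prod_k(1-\bar w_kz).
\end{equation}
Evaluating \eqref{cohn} at the points $w_k$ and using Proposition \ref{P1}(a), we get
\begin{equation}\label{disc}
\prod_{j<k}|z_j-z_k|^2=\prod_j|p'(z_j)|=n^n\prod_k|p(w_k)|=n^n\prod_{k,l}|1-w_k\bar w_l|=n^ne^{-Q(U_w)}.
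\end{equation}

By \eqref{cohn}, the $z_j$ are exactly the points where the Blaschke product $z\prod(z-w_k)/(1-\bar w_kz)$ equals $-p(0)$. The derivative of its argument along $\T$ is $\rho_w$. Hence each arc $[\theta_j,\theta_{j+1}]$ has mass $1$ with respect to $\rho_w\,dm$. On this arc, $2v$ does not exceed $v(z_j)+v(z_{j+1})$ plus the variation of $v$ over the arc. Therefore
\[
\int v\rho_w\,dm\le\sum_jv(z_j)+\frac12V(v).
\]
Finally, \eqref{polar} gives
\[
0\le Q(U_w-v)=Q(U_w)+Q(v)-n\int v\,dm+\int v\rho_w\,dm .
\]
The last two inequalities and \eqref{disc} prove the lemma.
\end{proof}

For the lower bound, the natural test function is $\ln|\varphi_{n-1}|^2$, but its variation can be much larger than $n$. The next lemma modifies it so that the decrease of $Q(v)-n\int v\,dm$ pays for the variation. The passage from a one-sided bound on $\D u$ to a bound on $Q(u)$ is a device of Beurling and Malliavin \cite{BM}.

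\begin{lem}\label{L3}
The function $v=\ln\big(|\varphi_{n-1}|^2+\frac1n\sum_{j<n}|\varphi_j|^2\big)$ satisfies $\int e^vd\mu=2$ and
\[
Q(v)+\frac1{16}V(v)-n\int v\,dm\le\ln D_n(\mu)+n\ln2 .
\]
\end{lem}

\begin{proof}
The first assertion is clear. Let $w$ be the system of zeros of $\varphi_{n-1}$, and put
\[
\rho=\rho_w,\qquad v_0=\ln|\varphi_{n-1}|^2,\qquad u=\ln(1+\rho/n)>0,\qquad A=\int u\rho\,dm .
\]
By Proposition \ref{P2}(b), $v=v_0+u$. By Proposition \ref{P1}, $\D v_0=n-\rho$ and $\D v\le n$. Hence $\D u\le\rho$, and so $Q(u)\le A/2$. Now \eqref{polar} and Proposition \ref{P2}(c) give
\begin{equation}\label{gain}
Q(v)-n\int v\,dm=\ln D_n(\mu)-A+Q(u)\le\ln D_n(\mu)-\frac A2 .
\end{equation}

We next estimate $V(v_0)$. Comparing Fourier coefficients shows that $v_0'=\tilde\rho$. With $s=-\operatorname{sgn}\tilde\rho$, we have $V(v_0)=-2\pi\int s\tilde\rho\,dm=2\pi\int\tilde s\rho\,dm$. Jensen's inequality for the probability measure $(\rho/n)\,dm$ and Proposition \ref{P1}(c) give
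\[
\int\Big(\frac\pi3\tilde s-\ln\frac\rho n\Big)\frac\rho n\,dm\le\ln\int e^{\pi\tilde s/3}dm\le\ln2 .
\]
Since $\ln(\rho/n)\le u$, we obtain $V(v_0)\le6A+6n\ln2$.

To estimate $V(u)$, put $a_k=\int uP_{w_k}dm\ge0$. Then $\sum a_k\le A$, and
\[
a_k\ge\int P_{w_k}\ln\frac{P_{w_k}}n\,dm=\ln\frac1{n(1-|w_k|^2)} .
\]
Hence $\max P_{w_k}\le4/(1-|w_k|^2)\le4ne^{a_k}$. We have $|u'|\le\sum_k|P_{w_k}'|/(n+P_{w_k})$, and each Poisson kernel is monotone on two complementary arcs. Therefore
\[
V(u)\le2\sum_k\ln(1+4e^{a_k})\le2A+2n\ln5 .
\]
Altogether $V(v)\le8A+n\ln1600\le8A+16n\ln2$. Dividing by $16$ and adding \eqref{gain} completes the proof.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{T1}]
Add the inequalities of Lemmas \ref{L1} and \ref{L2}, and use \eqref{vdm}. The sums $\sum v(z_j)$ cancel, and we get
\[
\ln D_n(\mu)\le Q(v)+\frac32V(v)-n\int v\,dm+n\ln\int e^vd\mu .
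\]
This is the upper bound in \eqref{main1}. The two lower bounds follow from Proposition \ref{P2}(c) and Lemma \ref{L3}, respectively. Since $(Q+\frac32V)/24\le Q+V/16$, we have $G_{24n}(\mu)\le G_n(\mu;1/16)$, and \eqref{main2} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
The errors $\si_j$ do not increase, so $D_{2n}/D_n\le\si_n^{2n}\le D_n$. With \eqref{main2} this gives \eqref{main3}. If $\mu(\T)\le1$, then all $\si_j\le1$. Hence $D_{kn}\le\si_n^{2(k-1)n}$, and \eqref{main2} gives \eqref{main4}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
(a) If $G_n\asymp r_n$, apply \eqref{main3}. Conversely, let $\si_n^2\asymp r_n$. Then $G_n\ge cr_n$. For some $p>0$ we have $\si_{j-1}^2\le C(n/j)^pr_n$ whenever $1\le j\le n$. Hence
\[
G_{24n}\le4D_n^{1/n}\le C(n^n/n!)^{p/n}r_n\le Cr_n .
\]
Since $G_n$ is monotone and $r_{2n}\ge cr_n$, it follows that $G_n\le Cr_n$.

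(b) We may assume that $\mu(\T)=1$. Use \eqref{main4} and the upper bound in \eqref{main3}, letting first $n$ and then $k$ tend to infinity.
\end{proof}

\subsection{Examples}

\begin{exa}[Discrete spectra]\label{E1}
Let $\mu=\sum_{j\ge1}j^{-p}\delta_{\la_j}$, where $p>1$ and the points $\la_j$ are distinct. It is shown in \cite{BKS2} that the supremum of $\si_n^2(\mu)$ over all positions of the atoms lies between $cn^{1-p}$ and $C(n/\ln^3n)^{1-p}$. Whether a logarithmic factor is needed is left open there. We show that it is not.

Let $\chi_\vs(\la)=\min\{1,(\ln(\vs/|\la|))_+/\ln(1/\vs)\}$. Then $V(\chi_\vs)=2$, and Dirichlet's principle gives $Q(\chi_\vs)\le C/\ln(1/\vs)$. Take
\[
v(\la)=-p\sum_{j\le n}\ln(n/j)\,\chi_\vs(\la-\la_j).
\]
We have $V(v)\le2pn$ and $\int e^vd\mu\le n^{1-p}+\sum_{j>n}j^{-p}$, while $Q(v)$ and $\int v\,dm$ tend to zero with $\vs$. By \eqref{main3},
\[
\si_n^2(\mu)\le\frac{p\,e^{3p}}{p-1}\,n^{1-p}.
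\]
\end{exa}

\begin{exa}[Riesz products]
Let $d\mu=\prod_{j\ge1}(1+\al_j\cos\ell_j\la)\,dm$, where $-1\le\al_j\le1$ and the positive integers $\ell_j$ satisfy $\ell_{j+1}\ge3\ell_j$. Bounds for this case appear in \cite[Theorem 13]{BKS2}. We show that, with absolute constants,
\[
\si_n^2(\mu)\asymp\Pi_k:=\prod_{j\le k}\frac{1+\sqrt{1-\al_j^2}}2,\qquad\ell_k\le n<\ell_{k+1}.
\]
Let $T_k$ be the $k$th partial product, so that $G(T_k)=\Pi_k$. The measures $\mu$ and $T_{k+1}\,dm$ have the same moments up to order $n$. Hence $\si_n^2(\mu)\ge\Pi_{k+1}\ge\Pi_k/2$.

For the upper bound, put $\vs_j=(k+1-j)^{-4}$ and
\[
v(\la)=-\sum_{j\le k}\ln(1+\vs_j+\al_j\cos\ell_j\la).
\]
The measure $\mu$ is $T_k$ times a probability measure, so $\int e^vd\mu\le1$. Also, $-\int v\,dm\le\ln\Pi_k+C\sum\sqrt{\vs_j}\le\ln\Pi_k+C$. The $j$th term of $v$ has $V\le2\pi\ell_j/\vs_j$ and $Q\le\ell_j/\vs_j^2$. Since $\ell_j\le3^{j-k}n$ and $\sqrt Q$ is a seminorm, $Q(v)+V(v)\le Cn$. Thus $\si_n^2(\mu)\le G_n(\mu)\le C\Pi_k$.

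For instance, the singular measure $\prod(1+\cos3^j\la)\,dm$ obeys the hyperbolic law with $a=\ln2/\ln3$.
\end{exa}

\section{A geometric description of the rate of decay}\label{S4}

\subsection{Void intervals}

In this section $\mu(\T)\le1$, and $\mu$ is regarded as a measure on $[-\pi,\pi)$. We use standard facts about capacity and Green functions, for which see \cite{Ran}. One of them is P\'olya's inequality: a compact set $E\subset\R$ has length at most $4\tau(E)$.

\begin{den}
Let $t>0$. An interval $I\subset[-\pi,\pi)$ is \emph{$t$-void} for $\mu$ if there is a set $E\subset\overline I$, possibly empty, which is a union of at most $t|I|$ closed intervals and satisfies
\[
\tau(E)\le\frac{|I|}{100},\qquad\mu(I\setminus E)\le|I|\,e^{-t|I|}.
\]
Single points are allowed as components of $E$. We put
\[
B_t(\mu):=t\,\sup\sum_j|I_j|^2,
\]
where the supremum is over all finite families of disjoint $t$-void intervals.
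\end{den}

Exceptional sets of small capacity with a limited number of components were used in \cite{BKS2}, on the whole circle, to describe super-exponential decay. Here they are used locally and at all scales.

\subsection{The geometric formula}

\begin{thm}\label{T3}
There is an absolute constant $C_0$ such that, for every $\mu$ with $\mu(\T)\le1$, every $n\ge1$, and all $0<s\le n/C_0$ and $t\ge C_0n$,
\begin{equation}\label{geo}
\frac{B_s(\mu)}{C_0}-C_0\le\min\Big\{\ln\frac1{\si_n^2(\mu)},\ n\Big\}\le C_0B_t(\mu)+C_0 .
\end{equation}
\end{thm}

\begin{cor}\label{C2}
{\rm(a)} Let $r_n\uparrow\infty$, with $r_n=o(n)$ and $r_{2n}\le Cr_n$. Then $L_n(\mu)\asymp r_n$ if and only if $B_n(\mu)\asymp r_n$.

{\rm(b)} We have $\limsup\si_n(\mu)^{1/n}<1$ if and only if there is $\delta>0$ such that, for all large $n$, some interval of length at least $\delta$ is $n$-void.
\end{cor}

Both parts follow at once from \eqref{geo}. For (b), note that $n\delta_n^2\le B_n\le2\pi n\delta_n$, where $\delta_n$ is the supremum of the lengths of $n$-void intervals. Part (b) closes the gap between the sufficient condition and the necessary condition for exponential decay in \cite[Theorems 3.2 and 3.3]{BGT}.

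\subsection{Auxiliary lemmas}

The first lemma attaches a test function to a void interval.

\begin{lem}\label{L4}
Let $k\ge1$, and let $E\subset\overline I$ be a union of at most $k$ closed intervals with $\tau(E)\le|I|/100$. Then there is a Lipschitz function $\chi:\T\to[0,1]$, vanishing on $E$ and outside $I$, such that
\[
\int_I\chi\,d\la\ge\frac{|I|}6,\qquad V(\chi)\le4k,\qquad Q(\chi)\le1 .
\]
\end{lem}

\begin{proof}
After enlarging $E$ slightly within $\R$, we may assume that it is a nonempty union of at most $k$ nondegenerate intervals and that $\tau(E)\le|I|/90$. Let $g$ be the Green function of $\mathbb C\setminus E$ with pole at infinity, extended by zero to $E$. Let $x_0$ be the center of $I$, and put
\[
\chi(\zeta)=\min\big\{1,\ (g(\zeta)-1)_+,\ (2-4|\zeta-x_0|/|I|)_+\big\},\qquad\zeta\in\mathbb C .
\]
This function is Lipschitz, and on the real line it vanishes on $E$ and outside $I$.

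The set $\{g\le2\}$ has capacity $e^2\tau(E)$. Its intersection with $\R$ therefore has length at most $4e^2|I|/90<|I|/3$. On the rest of the middle half of $I$ we have $\chi=1$, which proves the first inequality.

Up to a constant, $g$ equals $\int\ln|\zeta-x|\,d\omega(x)$, where $\omega$ is the equilibrium measure of $E$. So $g$ is concave on each component of $\R\setminus E$. Hence $\min\{1,(g-1)_+\}$ has variation at most $2k$ on $\R$, and $V(\chi)\le2k+2\le4k$.

The Dirichlet integral of $g$ over $\{1<g<2\}$ is $2\pi$, and that of $(2-4|\zeta-x_0|/|I|)_+$ over $\mathbb C$ is $4\pi$. By symmetry, the Dirichlet integral of $\chi$ over the upper half-plane is at most $3\pi$. Transplanting $\chi$ to the disc by $z=e^{i\zeta}$, we obtain $4\pi Q(\chi)\le3\pi$.
\end{proof}

The second lemma recovers a void interval from a test function. For Lipschitz $v$, let $v_I$ and $V_I$ be its mean value and its variation on $I$, and let
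\[
Q_I:=\iint_{I\times I}\frac{|v(x)-v(y)|^2}{|x-y|^2}\,dx\,dy .
\]

\begin{lem}\label{L5}
There is an absolute constant $\vs\in(0,1)$ with the following property. If $h=t|I|$ and
\[
v_I\ge4h,\qquad Q_I+V_I\le\vs h^2,\qquad\int_Ie^vd\mu\le|I|e^h,
\]
then $I$ is $t$-void.
\end{lem}

\begin{proof}
By Banach's indicatrix formula, some value $y\in[2h,3h]$ is taken by $v$ at most $V_I/h\le h$ times on $\overline I$. Let $E=\{x\in\overline I:v(x)\le y\}$. Since $E\ne\overline I$, each component of $E$ contains a point where $v=y$. So $E$ has at most $h$ components. Moreover,
\[
\mu(I\setminus E)\le e^{-2h}\int_Ie^vd\mu\le|I|e^{-h}.
\]

Suppose that $\tau(E)>|I|/100$. Map $\overline I$ affinely onto $[0,\pi]$, and extend the transplanted function $v$ to an even function $u$ on $\T$. For $x,x'\in[0,\pi]$ we have $|e^{ix}-e^{\pm ix'}|\ge\frac2\pi|x-x'|$. It follows that $Q(u)\le CQ_I$, and that the image of $E$ in the upper half of $\T$ has capacity at least $1/50$. The equilibrium measure $\omega$ of this image thus has energy $\sum_{k\ge1}|\hat\omega_k|^2/k\le\ln50$. Since $\int u\,dm\ge4h$ and $u\le3h$ on the support of $\omega$,
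\[
h\le\int u\,dm-\int u\,d\omega\le2\sum_{k\ge1}|\hat u_k||\hat\omega_k|\le2\sqrt{Q(u)\ln50}\le C\sqrt\vs\,h .
\]
This is impossible if $\vs$ is small enough.
\end{proof}

\subsection{Proof of Theorem \ref{T3}}

\begin{proof}[The left inequality]
Since $B_s\le4\pi^2s$, it suffices to estimate $L_n$ from below. Take a finite family of disjoint $s$-void intervals, and put $h_I=s|I|$. The intervals with $h_I<1$ contribute at most $2\pi$ to $s\sum|I|^2$, and we discard them. Let $S=s\sum|I|^2$ be the remaining sum. Set $v=\sum h_I\chi_I$, where $\chi_I$ is given by Lemma \ref{L4} with $k=\lfloor h_I\rfloor$. Then
\[
\int e^vd\mu\le1+\sum|I|\le1+2\pi,\qquad\int v\,dm\ge\frac S{12\pi},\qquad Q(v)+\frac32V(v)\le7\sum h_I^2=7sS .
\]
If $s\le n/(168\pi)$, the inequality $\si_n^2\le G_n$ gives $L_n\ge S/(24\pi)-\ln(1+2\pi)$.
\end{proof}

\begin{proof}[The right inequality]
Put $N=48n$ and $\Phi=-\ln G_N(\mu)$. By \eqref{main4}, $L_n\le2\Phi+2\ln4$, so we may assume that $\Phi>1$. Choose a Lipschitz function $v$ with
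\[
\int e^vd\mu=1,\qquad\int v\,dm-\frac{Q(v)+V(v)}N\ge\Phi-1 .
\]
Replace $v$ by $v_+$. If the mean of the new function exceeds $N$, multiply it by the constant that makes the mean equal to $N$. We obtain a function $v\ge0$ whose mean $M=\int v\,dm$ satisfies
\[
\min(\Phi-1,N)\le M\le N,\qquad Q(v)+V(v)\le NM,\qquad\int e^vd\mu\le2 .
\]
It remains to prove that $M\le C(B_t+1)$ for $t\ge128\pi N/\vs$, where $\vs$ is the constant of Lemma \ref{L5}.

We use a Calder\'on--Zygmund stopping time. Put $h_I=t|I|$, and select the maximal dyadic subintervals $I$ of $[-\pi,\pi)$ for which $v_I\ge4h_I$. The whole interval is not selected, because $M\le N$. So each selected $I$ has a parent on which the mean of $v$ is less than $8h_I$, and hence $v_I\le16h_I$. By continuity, the selected intervals cover $\{v>0\}$. Therefore
\begin{equation}\label{CZ}
2\pi M\le16\sum_Ih_I|I| .
\end{equation}

By \eqref{Q}, $\sum_I(Q_I+V_I)\le8\pi^2NM$. The intervals with $Q_I+V_I>\vs h_I^2$ thus contribute at most $8\pi^2NM/(\vs t)\le\pi M/16$ to the sum in \eqref{CZ}. The intervals with $\int_Ie^vd\mu>|I|e^{h_I}$ contribute at most $\sum h_Ie^{-h_I}\int_Ie^vd\mu\le1$. All the others are $t$-void by Lemma \ref{L5}, and they contribute at most $B_t$. Hence $\pi M\le16(B_t+1)$.
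\end{proof}

\subsection{An example}

\begin{exa}
Let $K\subset[0,1]$ be the middle-thirds Cantor set, and let $\beta=\ln2/\ln3$. Take $f=e^{-H}$ with $H(\la)=\operatorname{dist}(\la,K)^{-p}$ and $p>1-\beta$. We claim that
\[
\ln\frac1{\si_n^2(f)}\asymp n^{(p-1+\beta)/(p+1)}.
\]
Theorem C gives an upper bound with the larger exponent $(p-1+\beta)/(p+1-\beta)$, so it does not capture the rate in this case.

By Corollary \ref{C2}, it suffices to estimate $B_t$ for large $t$. Choose $k$ with $3^{-k}\le t^{-1/(p+1)}<3^{1-k}$. The $2^k$ intervals of the $k$th step in the construction of $K$ are $t$-void, with $E=\emptyset$. Hence $B_t\ge t\,2^k9^{-k}\ge ct^{(p-1+\beta)/(p+1)}$.

Conversely, let $I$ be $t$-void and let $h=t|I|$. By the inequalities of P\'olya and Chebyshev, the part of $I$ where $H<h-5$ has length at most $(1/25+2\pi e^{-5})|I|<|I|/10$. Every interval $I$ contains an open interval of length $|I|/5$ that misses $K$. So $H\le(25/|I|)^p$ on a part of $I$ of length $3|I|/25>|I|/10$. It follows that $h-5\le(25/|I|)^p$, whence $h\le A:=Ct^{p/(p+1)}$. Consequently $h|I|\le\frac{10}9\int_I\min(H+5,A)\,d\la$. Summing over disjoint intervals and using $m\{H>y\}\asymp y^{-(1-\beta)/p}$, we get $B_t\le Ct^{(p-1+\beta)/(p+1)}$.
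\end{exa}

\section{Exact asymptotics beyond Rosenblatt's second theorem}\label{S5}

\subsection{Preliminaries}

In this section $d\mu=f\,dm$, where $f=e^{-H}\le1$ is defined at every point and is not identically zero. Constants may depend on $f$.

\begin{den}
The density $f$ is \emph{tame} if there is $p\ge1$ such that
\begin{itemize}
\item[(i)] $V(\min(H,y))\le y^p$ for all $y\ge2$;
\item[(ii)] every $\la$ with $H(\la)<\infty$ lies in a closed arc of length $(2+H(\la))^{-p}$ on which $H\le H(\la)+p$.
\end{itemize}
\end{den}

Every continuous piecewise monotone density $f\le1$ is tame, whatever the order of its zeros. So is $\exp(-\operatorname{dist}(z,K)^{-a})$, for any $a>0$ and any nonempty closed set $K\subsetneq\T$.

\begin{den}
A continuous real function $v$ on $\T$ is \emph{$n$-admissible} for $f$ if $v\le H$ and $\D v\le n$ in the sense of distributions. We put
\[
R_n(f):=\sup\Big\{\int v\,dm:\ v\text{ is $n$-admissible for }f\Big\}.
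\]
\end{den}

This is a form of the equilibrium problem with an external field; see \cite{SaT}. Indeed, if $v$ is admissible, then $\nu=n-\D v$ is a positive measure of mass $n$, and comparing Fourier coefficients gives
\begin{equation}\label{pot}
v(z)=\int v\,dm+2\int\ln|z-\zeta|\,d\nu(\zeta)\quad\text{a.e.}
\end{equation}
Integrating against the equilibrium measure $\omega_J$ of a closed arc $J$, we get
\begin{equation}\label{arc}
\int v\,dm\le\int v\,d\omega_J-2n\ln\tau(J),
\end{equation}
with equality if $\nu$ is carried by $J$.

The maximum of two admissible functions is admissible. To see this, let $v_1,v_2$ be smooth with $\D v_j\le n$. By \eqref{D} and convexity, $\D[\vs\ln(e^{v_1/\vs}+e^{v_2/\vs})]\le n$. Let $\vs\to0$, and pass to continuous $v_j$ by mollification.

\subsection{The asymptotic formula and a product rule}

\begin{thm}\label{T4}
Let $f=e^{-H}$ be tame, and let $\delta=1/(3p+3)$. Then for large $n$,
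\begin{equation}\label{err}
|L_n(f)-R_n(f)|\le C\vs_n,\qquad\text{where}\quad\vs_n:=n^{-\delta}+m\{H>n^\delta\}\ln n .
\end{equation}
In particular, $\si_n^2(f)\sim e^{-R_n(f)}$ whenever
\begin{equation}\label{loglog}
\int\ln\Big(1+\ln\frac1f\Big)dm<\infty .
\end{equation}
\end{thm}

No convexity is assumed, and nothing is required of the support or the density of the equilibrium measure. The next theorem says that the multiplicativity of the geometric mean survives for deterministic densities.

\begin{thm}\label{T5}
Let $f_1$ and $f_2$ be continuous tame densities that satisfy \eqref{loglog} and have no common zero. If $L_n(f_1)L_n(f_2)=o(n)$, then
\[
\si_n^2(f_1f_2)\sim\si_n^2(f_1)\,\si_n^2(f_2).
\]
\end{thm}

\subsection{Auxiliary lemmas}

In the following lemmas $f$ is tame and $n$ is large. We write $A=n^\delta$, $H_A=\min(H,A)$ and $Z=\{H>A\}$.

\begin{lem}\label{L6}
There is a trigonometric polynomial $T$ of degree at most $n$ such that $0<T\le e^{H_A}$ and $\int(H_A-\ln T)\,dm\le2n^{-\delta}$.
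\end{lem}

\begin{proof}
Let $r=n^{-1/3}$ and $\psi(\la)=\inf_{|x-\la|<r}H_A(x)$. By (i),
\[
\int(H_A-\psi)\,dm\le rV(H_A)\le rA^p=n^{-\delta}.
\]
Let $T_0$ be the convolution of $e^\psi$ with the kernel $c_n\cos^{2n}(\la/2)$ of mean $1$. Here $c_n\le2n+1$, so the kernel is at most $(2n+1)e^{-nr^2/4}$ for $r\le|\la|\le\pi$. Since $A\le n^{1/6}$,
\[
T_0\le e^{H_A}+(2n+1)e^{A-n^{1/3}/4}\le(1+1/n)e^{H_A}.
\]
By Jensen's inequality, $\int\ln T_0\,dm\ge\int\psi\,dm$. Take $T=T_0/(1+1/n)$.
\end{proof}

\begin{lem}\label{L7}
There is a constant $C_1$ such that every polynomial $q$ of degree at most $n$ with
\begin{equation}\label{quarter}
\int(|q|^2f)^{1/4}dm\le2
\end{equation}
satisfies $|q|^2f\le n^{C_1}$ everywhere on $\T$.
\end{lem}

\begin{proof}
On any closed arc $J$ we have Markov's inequality $\max_J|q'|\le Cn^2|J|^{-1}\max_J|q|$; see \cite{Po}. Hence $|q|\ge\frac12\max_J|q|$ on a subarc of length $c|J|/n^2$, and
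\[
\max_J|q|^{1/2}\le\frac{Cn^2}{|J|}\int_J|q|^{1/2}dm .
\]
If $H(\la)\le n^2$, apply this to the arc given by (ii). We get $(|q|^2f)^{1/4}\le Cn^{2+2p}$ at the point $\la$.

Next apply it to one fixed arc on which $H$ is bounded. Then $|q|\le Cn^4$ on that arc, and the Bernstein--Walsh inequality gives $|q|\le e^{Cn}$ on $\T$. Thus $|q|^2f\le1$ wherever $H>n^2$.
\end{proof}

Adding the polynomials of these two lemmas confines the loss $n^{C_1}$ to the set $Z$.

\begin{lem}\label{L8}
If $q\not\equiv0$ has degree at most $n$ and satisfies \eqref{quarter}, then
\[
\min\{L_n(f),R_n(f)\}\ge\int_{\T\setminus Z}H\,dm+\int_Z\ln|q|^2dm-C\vs_n .
\]
\end{lem}

\begin{proof}
The trigonometric polynomial $S=(T+n^{-C_1-1}|q|^2)/(1+1/n)$ is positive, has degree at most $n$, and satisfies $Sf\le1$. By Proposition \ref{P2}(a), $L_n(f)\ge\int\ln S\,dm$. By Proposition \ref{P1}(b), $\ln S$ is $n$-admissible, so $R_n(f)\ge\int\ln S\,dm$ as well. Now bound $S$ from below by its second term on $Z$ and by its first term on $\T\setminus Z$, and use Lemma \ref{L6}.
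\end{proof}

\subsection{Proofs of Theorems \ref{T4} and \ref{T5}}

\begin{proof}[Proof of Theorem \ref{T4}]
First take $q=\varphi_n$. Then $\int|q|^2f\,dm=1$, so \eqref{quarter} holds. Since $\ln x\le x-1$,
\[
\int_{\T\setminus Z}\big(\ln|q|^2-H\big)\,dm\le1-m(\T\setminus Z)=m(Z).
\]
Lemma \ref{L8} and Proposition \ref{P2}(a) now give $R_n(f)\ge L_n(f)-C\vs_n$.

Conversely, let $v$ be $n$-admissible. We discretize the measure $\nu$ in \eqref{pot} by cutting it into unit masses, as is customary in weighted approximation \cite{To}. Let $F$ be a distribution function of $\nu$ on $\R$, so that $F(\la+2\pi)=F(\la)+n$. Let $z_1,\dots,z_n\in\T$ correspond to the jumps of $\lfloor F\rfloor$, counted with multiplicity. Put
\[
q(z)=\exp\Big(\frac12\int v\,dm\Big)\prod_{j=1}^n(z-z_j),\qquad s=2(\lfloor F\rfloor-F)+1 .
\]
The function $s$ is periodic, $|s|\le1$, and $ds=2(\sum\delta_{z_j}-\nu)$. Comparing Fourier coefficients with the help of \eqref{pot}, we find that $\ln|q|^2-v=\pi\tilde s$ a.e. By Proposition \ref{P1}(c),
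\[
\int\big(|q|^2e^{-v}\big)^{\pm1/4}dm\le\sqrt2 .
\]
With the plus sign this implies \eqref{quarter}, because $f\le e^{-v}$. With the minus sign, the elementary inequality $y\le4\ln n+4e^{y/4}/n$ gives
\[
\int_Z(v-\ln|q|^2)\,dm\le4m(Z)\ln n+\frac{4\sqrt2}n .
\]
Since $v\le H$, Lemma \ref{L8} yields $L_n(f)\ge\int v\,dm-C\vs_n$, with $C$ independent of $v$. This proves \eqref{err}. Finally, \eqref{loglog} implies that $m\{H>y\}\ln y\to0$ as $y\to\infty$, and hence $\vs_n\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T5}]
Write $f_j=e^{-H_j}$. For large $y$, the sets $K_j=\{H_j\ge y\}$ are disjoint proper closed subsets of $\T$. Replace $H_j$ by $(H_j-y)_+$. By Theorem B(b) and Rakhmanov's theorem, this asymptotically multiplies both sides of the desired relation by the same constant. Rakhmanov's theorem also gives $L_n(f_j)=o(n)$, so the hypothesis $L_n(f_1)L_n(f_2)=o(n)$ is unaffected by bounded changes of the two factors. The new densities and their product are tame, with a larger $p$, and satisfy \eqref{loglog}.

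We may therefore assume that $H_j=0$ off $K_j$. Put $y_j=R_n(f_j)\ge0$. By Theorem \ref{T4}, it is enough to show that
\begin{equation}\label{add}
y_1+y_2\le R_n(f_1f_2)\le y_1+y_2+\frac{Cy_1y_2}n .
\end{equation}
If $v_j$ is admissible for $f_j$, then $\max(v_1,v_2,0)=(v_1)_++(v_2)_+$ is admissible for $f_1f_2$. This gives the left inequality.

Now let $v$ be admissible for $f_1f_2$. We may assume that $v\ge0$. Then $v=v_1+v_2$, where $v_j$ is continuous and $0\le v_j\le H_j$. Put $x_j=\int v_j\,dm$. Since $v$ vanishes on a fixed arc, \eqref{arc} gives $x_j\le Cn$. By \eqref{D}, we have $\D v_1\le0$ off $K_1$. In a fixed neighborhood of $K_1$, the same formula gives $\D v_1=\D v-\D v_2\le n+Cx_2$. Hence $v_1/(1+Cx_2/n)$ is admissible for $f_1$, and
\[
x_1\le(1+Cx_2/n)\,y_1,\qquad\text{and likewise}\qquad x_2\le(1+Cx_1/n)\,y_2 .
\]
These inequalities first give $x_j\le Cy_j$. Substituting this back into them proves the right inequality in \eqref{add}.
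\end{proof}

\subsection{Examples}

\begin{exa}[One zero of exponential order]\label{E4}
Let $H=cx^\al$, where $x=|\cot(\la/2)|$, $c>0$ and $\al\ge1$. We compute $R_n(f)$ by the standard method of writing the field as a superposition of Green functions \cite{BR}. The arc $J_r=\{x\le r\}$ has $\tau(J_r)=r/\sqrt{1+r^2}$. On $\T\setminus J_r$, its Green function with pole at infinity is $g_r=\operatorname{arccosh}(|\cos(\la/2)|/\tau(J_r))$. Thus
\[
\frac{\partial g_r}{\partial x}=\frac{\sqrt{1+r^2}}{(1+x^2)\sqrt{x^2-r^2}}\quad(x>r),\qquad\D(2g_r)=1-\omega_{J_r},\qquad\int2g_r\,dm=\ln(1+r^{-2}).
\]
Put
\[
\kappa=\frac{c\,\Gamma((\al+1)/2)}{\sqrt\pi\,\Gamma(\al/2)},\qquad N(r)=\kappa r^\al\sqrt{1+r^2}.
\]
Differentiating in $x$ and evaluating two beta integrals, we find that $H=\int_0^\infty2g_r\,dN(r)$. Define $r_n$ by $N(r_n)=n$. The function $v=\int_0^{r_n}2g_r\,dN(r)$ is $n$-admissible, it equals $H$ on $J_{r_n}$, and its measure $\nu$ is carried by $J_{r_n}$. By \eqref{arc}, it is extremal. Integration by parts gives
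\[
R_n(f)=n\ln(1+r_n^{-2})+2\kappa\int_0^{r_n}\frac{r^{\al-1}\,dr}{\sqrt{1+r^2}},
\]
and $\si_n^2(f)\sim e^{-R_n(f)}$ by Theorem \ref{T4}. Expanding in powers of $r_n$, we obtain
\begin{align}
\si_n^2(f)&\sim\Big(\frac c{4\pi en}\Big)^{c/\pi},&&\al=1,\label{a1}\\
\si_n^2(f)&\sim\exp\Big\{-\frac{\al+1}{\al-1}\,\kappa^{\frac2{\al+1}}\,n^{\frac{\al-1}{\al+1}}-\frac c{\cos(\pi\al/2)}\Big\},&&1<\al<3.\label{a2}
\end{align}
\end{exa}

\begin{exa}[Several zeros of different orders]
A single symmetric zero, as in Example \ref{E4}, is the kind of case covered by the methods of \cite{LL}. Theorem \ref{T5} lets us place any finite number of zeros anywhere. Let
\[
f(\la)=h(\la)\exp\Big\{-\sum_{j=1}^kc_j\Big|\cot\frac{\la-\la_j}2\Big|^{\al_j}\Big\},
\]
where the points $\la_j$ are distinct, $c_j>0$, $1\le\al_j<3$, and $h$ is as in Theorem B(b). Each exponential factor has $L_n=o(\sqrt n)$. Applying Theorem \ref{T5} repeatedly, and then Theorem B(b), we see that $\si_n^2(f)$ is asymptotic to $G(h)$ times the product of the corresponding expressions \eqref{a1} and \eqref{a2}. In particular, if all $\al_j=1$, then
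\[
\si_n^2(f)\sim G(h)\prod_{j=1}^k\Big(\frac{c_j}{4\pi en}\Big)^{c_j/\pi}.
\]
Rosenblatt's density $f_a$ is the case $k=2$, $\la_1=0$, $\la_2=-\pi$, $c_1=c_2=\pi a/2$, and the formula recovers his rate $n^{-a}$.
\end{exa}

\end{document}
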